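\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\SmOp}{\mathcal Sm\mathcal Op}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{On the motivic Conner--Floyd isomorphism\\ and finite Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
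\maketitle

\begin{abstract}
A short proof is given of the theorem of Panin, Pimenov and R\"ondigs that
algebraic cobordism determines algebraic $K$-theory. Over any field $k$,
that theorem provides an isomorphism
\[
\MGL^{*}(X,U)\otimes_{\MGL^0(k)}\ZZ\;\cong\;K^{TT}_{-*}(X,U)=K'_{-*}(X-U)
\]
of oriented ring cohomology theories on smooth pairs. Both representing
spectra are built from finite Grassmannians and Thom spaces over them. On
these spaces the comparison follows from the projective bundle theorem, and
one diagram chase gives the general case. The proof of bijectivity needs no
section of the comparison map, no formal group law and no cohomology of an
infinite Grassmannian. Snaith's theorem and Landweber exactness are not used.
\end{abstract}

\section{Introduction}

The isomorphism of \cite{PPR} is the reduction modulo $\beta+1$, where
$\beta$ is the Bott element, of a natural map
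\begin{equation}\label{eq:intro}
\bar\varphi_A\colon \MGL^*(A)\otimes_{\MGL^0(k)}\BGL^0(k)\to\BGL^*(A).
\end{equation}
Here $\BGL$ is Voevodsky's $K$-theory spectrum. The task is to show that
(\ref{eq:intro}) is bijective for every small object $A$ of the motivic
stable homotopy category. After suspending $A$ one may work in degree zero,
and there the argument has three steps.

First, the map is bijective for the point, by definition. The projective
bundle theorem carries this property up to flag varieties, down to
Grassmannians, and on to Thom spaces over Grassmannians. Second, the map is
surjective for all small $A$, because every $K$-theory class on $A$ is
pulled back from Grassmannians. Third, an element of the kernel is pulled
back along a map $f$ from $A$ to a sum of such Thom spaces, and surjectivity
\emph{for the cone of $f$} forces it to vanish.

The closest earlier proofs rest on a natural splitting. In \cite{PPR},
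following Conner and Floyd \cite{CF}, a section of
$\MGL^{0,0}\to\BGL^{0,0}$ is built from a universal first Chern class and a
coefficient of the formal group law. It is then combined with the cohomology
of infinite Grassmannians and their Thom spaces. Gepner and Snaith
\cite[Sect.~5.1]{GS} have a shorter deduction, whose splitting comes from
their two motivic Snaith theorems. The proofs in \cite{SO}, \cite{NSO} and
\cite{AHI} go through Snaith's theorem or Landweber exactness, and yield a
refinement recalled in Remark~\ref{rem:lazard}. In the proof below the cone
takes the place of the splitting.

The tools are classical. Testing injectivity on Thom spaces is an idea of
\cite{CF} and \cite{PPR}, and the passage through flag varieties is
Grothendieck's splitting principle. Mapping to a space with free cohomology
and forming the cone is the method of geometric resolutions of Atiyah
\cite{At}, which Conner and Smith \cite{CS} applied to complex bordism and
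its relation to $K$-theory. Definition~\ref{def:gen} is modelled on the
evenly generated spectra of Hovey and Strickland \cite[Sect.~2]{HS}. The
contribution of this note is the observation that this method, applied to
both spectra, proves the motivic theorem with the projective bundle theorem
as its only computation.

\section{Recollection}

This section fixes the notation and states the published results on which
the proof depends. The field $k$ is arbitrary. The objects of $\SmOp/k$ are
the pairs $(X,U)$ with $X$ a smooth $k$-variety and $U\subseteq X$ open.

\subsection{Motivic homotopy theory}\label{sec:mot}

For objects $A$ and $E$ of the motivic stable homotopy category $\SH(k)$ put
\[
E^{p,q}(A)=\Hom_{\SH(k)}(A,\Sigma^{p,q}E),\qquad
E^m(A)=\bigoplus_{p-2q=m}E^{p,q}(A),
\]
and $E^*(A)=\bigoplus_mE^m(A)$. The cohomology of a pointed motivic space
$Y$ is that of its $\Pro^1$-suspension spectrum $\Sigma^\infty Y$. We write
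$E^*(X)=E^*(X_+)$, $E^*(X,U)=E^*(X_+/U_+)$ and $E^*(k)=E^*(\Spec(k))$. There
are suspension isomorphisms, natural in $A$ and $E$,
\begin{equation}\label{eq:susp}
E^0(\Sigma^{2j,j}A)\cong E^0(A),\qquad E^0(\Sigma^{-m,0}A)\cong E^m(A).
\end{equation}

An object $A$ is \emph{small} if $\Hom_{\SH(k)}(A,-)$ preserves coproducts.
Finite sums, cones and suspensions $\Sigma^{p,q}$, for $p,q\in\ZZ$, of small
objects are small. We use the following general facts.

\begin{itemize}
\item[(i)] For a smooth variety $X$ the object $\Sigma^\infty X_+$ is small
\cite[Sect.~9]{DI}. Hence so is $\Sigma^\infty(X_+/U_+)$ for $U\subseteq X$
open.

\item[(ii)] A spectrum $E=(E_0,E_1,\dots)$ is the homotopy colimit of the
sequence of objects $\Sigma^{-2n,-n}\Sigma^\infty E_n$, and $\Sigma^\infty$
takes sequential colimits of pointed motivic spaces to homotopy colimits
(see \cite{J}, \cite[Appendix]{BGL}). A morphism from a small object to the
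homotopy colimit of a sequence factors through one of its terms
\cite[Lemma~2.8]{N}.

\item[(iii)] Let $V$ be a vector bundle over $X$, with projective bundle of
lines $\Pro(V)$. Its Thom space $\Th(V)=V_+/(V\smallsetminus X)_+$ lies in a
cofibre sequence
\[
\Pro(V)_+\to\Pro(V\oplus\OO)_+\to\Th(V)
\]
\cite[Sect.~3, Prop.~2.17]{MV}. For $V=0$ one has $\Th(V)=X_+$.
\end{itemize}

Let $\Gr(n,N)$ be the Grassmannian of $n$-planes in $k^N$, with tautological
bundle $\mathcal T(n,N)$. Voevodsky's spectra $\MGL$ and $\BGL$
\cite[Sect.~6]{V} are commutative ring spectra, that is, commutative monoids
in $\SH(k)$; see \cite{Uni} and \cite{BGL}. By construction their terms are
\begin{align}
\MGL_n&\simeq\colim_m\Th\bigl(\mathcal T(n,n+m)\bigr),\label{eq:MGL}\\
\BGL_n&\simeq\ZZ\times\Gr=\colim_m\,\{-m,\dots,m\}\times\Gr(m,2m),
\label{eq:BGL}
\end{align}
where $\ZZ\times\Gr$ has the base point $\{0\}\times\Gr(0,0)$. The spectrum
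$\BGL$ represents $K$-theory in the following sense.

\begin{itemize}
\item[(iv)] There is a unit $\beta\in\BGL^{2,1}(k)$ with
$\BGL^0(k)=\ZZ[\beta,\beta^{-1}]$, and an isomorphism
\[
\BGL^*(X,U)/(\beta+1)\cong K^{TT}_{-*}(X,U)
\]
of ring cohomology theories on $\SmOp/k$ in the sense of \cite{P1}; see
\cite{BGL}, which builds on \cite[Sect.~4, Thm.~3.13]{MV}. The right hand
side is the Thomason--Trobaugh $K$-theory of $X$ with supports in $X-U$.
As $X$ is regular, it agrees with Quillen's $K'_{-*}(X-U)$ \cite{TT}.
\end{itemize}

\subsection{Oriented ring spectra}

An \emph{oriented ring spectrum} is a commutative ring spectrum $E$ together
with a class $c\in E^{2,1}(\Pro^\infty)$ that restricts to
$-\Sigma_{\Pro^1}(1)$ on $\Pro^1$. Equivalently, one may give a Thom class
$th\in E^{2,1}(\Th(\OO_{\Pro^\infty}(-1)))$, from which $c$ is obtained by
restriction to the zero section. For such an $E$ the rings $E^*(X)$ are
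graded commutative \cite[Sect.~2.1]{D}. Each $E^m(A)$ is a module over the
commutative ring $E^0(k)$. Pull-backs, boundary maps and the isomorphisms
(\ref{eq:susp}) are $E^0(k)$-linear, and products are bilinear.

Pulling back $c$ along the classifying map of a line bundle $L$ over $X$
defines $c(L)\in E^{2,1}(X)\subseteq E^0(X)$, with $c(\OO(-1))=c$. The rule
$L\mapsto c(L)$ is called the \emph{Chern structure} of $E$. A
\emph{morphism of oriented ring spectra} is a monoid morphism in $\SH(k)$
which preserves $c$. It then preserves every $c(L)$.

\begin{theorem}[Projective bundle theorem]\label{thm:pbt}
Let $E$ be an oriented ring spectrum and $V$ a vector bundle of rank
$r\geq1$ over a smooth variety $X$. Let $p\colon\Pro(V)\to X$ be the
projection and $\xi=c(\OO_{\Pro(V)}(-1))$. For every $m$ the map
\[
E^m(X)^{\oplus r}\to E^m(\Pro(V)),\qquad
(a_0,\dots,a_{r-1})\mapsto\sum_j p^*(a_j)\,\xi^j
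\]
is an isomorphism.
\end{theorem}

\begin{proof}
This is \cite[Thm.~2.11]{NSO}; see also \cite{P1}.
\end{proof}

\begin{example}\label{ex:phi}
The canonical map $\Sigma^{-2,-1}\Sigma^\infty\MGL_1\to\MGL$ is a Thom class
$th^{\MGL}$ which orients $\MGL$. The spectrum $\BGL$ has an orientation
with
\begin{equation}\label{eq:cK}
c^{\BGL}(L)=-\beta\,\bigl([\OO]-[L^{-1}]\bigr),
\end{equation}
because $\beta([\OO(1)]-[\OO])=-\Sigma_{\Pro^1}(1)$ on $\Pro^1$ \cite{BGL}.
Every oriented ring spectrum receives exactly one morphism of oriented ring
spectra from $\MGL$ (\cite{Vez}, \cite{Uni}, \cite[Thm.~1.3]{NSO}). This
defines $\varphi\colon\MGL\to\BGL$.
\end{example}

Two results of Panin and Smirnov on ring cohomology theories on $\SmOp/k$
will be used, as in \cite{PPR}, for the second part of
Theorem~\ref{thm:main}. They play no role in the proof of bijectivity.

\begin{itemize}
\item[(v)] Orientations of a ring cohomology theory correspond bijectively
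to its Chern structures. The class $c(L)$ is the restriction of the Thom
class of $L$ to the zero section \cite[Thms.~3.35 and 3.36]{P1}.

\item[(vi)] A Chern structure determines push-forwards $f_*$ along
projective morphisms of smooth varieties \cite{P3}. A morphism of ring
cohomology theories that preserves Chern structures commutes with these
push-forwards. For $K$-theory with the Chern structure
$L\mapsto[\OO]-[L^{-1}]$ one has $f_*[V]=\sum_i(-1)^i[R^if_*V]$
\cite[Thms.~1.1.10 and 1.1.11]{P2}.
\end{itemize}

The class of a smooth projective variety $f\colon X\to\Spec(k)$ is
$[X]_{\MGL}=f_*(1)\in\MGL^0(k)$.

\section{Comparison of oriented theories}

Let $\varphi\colon E\to F$ be any morphism of oriented ring spectra. Put
\[
\bar E^m(A)=E^m(A)\otimes_{E^0(k)}F^0(k),
\]
and define a natural transformation
\[
\bar\varphi^m_A\colon\bar E^m(A)\to F^m(A),\qquad
a\otimes\lambda\mapsto\varphi(a)\lambda .
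\]
The functor $\bar E^m$ is additive. It is not assumed to be exact.

\subsection{Finite Grassmannians}

\begin{definition}
A \emph{Grassmann object} of $\SH(k)$ is a finite direct sum of objects
$\Sigma^{2j,j}\Sigma^\infty\Th(V)$, where $j\in\ZZ$ and $V$ is a vector
bundle, possibly zero, over some $\Gr(n,N)$.
\end{definition}

Grassmann objects are small by (i).

\begin{lemma}\label{lem:grass}
The map $\bar\varphi^0_B$ is bijective for every Grassmann object $B$.
\end{lemma}

\begin{proof}
Call a variety or a pointed space \emph{good} if $\bar\varphi^0$ is
bijective for it. The point is good, since
$E^0(k)\otimes_{E^0(k)}F^0(k)=F^0(k)$.

Let $V$ be a vector bundle of rank $r\geq1$ over a smooth variety $X$. The
isomorphism of Theorem~\ref{thm:pbt} is linear over the coefficients, and
$\varphi$ preserves $\xi$. So $\bar\varphi^0_{\Pro(V)}$ is isomorphic to the
direct sum of $r$ copies of $\bar\varphi^0_X$. Therefore
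\begin{equation}\label{eq:updown}
\Pro(V)\text{ is good if and only if }X\text{ is good.}
\end{equation}
Let $\mathrm{Fl}_N$ be the variety of complete flags in $k^N$. Both
projections
\[
\Spec(k)\longleftarrow\mathrm{Fl}_N\longrightarrow\Gr(n,N)
\]
are towers of projective bundles. For the left one, build a flag in $k^N$
one line at a time. For the right one, do so in $\mathcal T(n,N)$ and then
in $\OO^N/\mathcal T(n,N)$. By (\ref{eq:updown}), $\mathrm{Fl}_N$ is good,
and hence so is $\Gr(n,N)$.

Now let $V$ have rank $r\geq1$ over $X=\Gr(n,N)$. In the bases given by the
powers of $\xi$, the restriction $E^m(\Pro(V\oplus\OO))\to E^m(\Pro(V))$ is
a map $E^m(X)^{\oplus(r+1)}\to E^m(X)^{\oplus r}$ which is the identity on
the first $r$ summands. It is thus a split surjection for every $m$, and
(iii) gives a split exact sequence of $E^0(k)$-modules
\[
0\to E^0(\Th(V))\to E^0(\Pro(V\oplus\OO))\to E^0(\Pro(V))\to0 .
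\]
Being split, it stays exact after tensoring with $F^0(k)$, and
$\bar\varphi^0$ maps the result to the same exact sequence for $F$. Both
projective bundles are good by (\ref{eq:updown}), so $\Th(V)$ is good.
Additivity and (\ref{eq:susp}) finish the proof.
\end{proof}

\subsection{Grassmann generation and base change}

\begin{definition}\label{def:gen}
A spectrum $E$ is \emph{Grassmann generated} if every morphism from a small
object to $E$ factors through a Grassmann object.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\varphi\colon E\to F$ be a morphism of oriented ring spectra. If $E$
and $F$ are Grassmann generated, then $\bar\varphi^m_A$ is bijective for
every small $A\in\SH(k)$ and every $m\in\ZZ$.
\end{theorem}

\begin{proof}
Replacing $A$ by $\Sigma^{-m,0}A$, we may assume by (\ref{eq:susp}) that
$m=0$. The hypothesis is used in the following form.

\begin{itemize}
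\item[$(*)$] Given $a_1,\dots,a_s\in E^0(A)$, there is a morphism
$f\colon A\to B$ to a Grassmann object such that every $a_i$ lies in
$f^*E^0(B)$. The same holds for $F$.
\end{itemize}

To see this, pass to homogeneous components, so that $a_i$ is a morphism
$A\to\Sigma^{2q_i,q_i}E$. Small objects and Grassmann objects are stable
under all $\Sigma^{2q,q}$, so $a_i$ factors through a morphism
$f_i\colon A\to B_i$ to a Grassmann object. Take
$f=(f_i)\colon A\to\bigoplus_iB_i$.

\emph{Surjectivity.} Let $x\in F^0(A)$. By $(*)$ one has $x=f^*y$ for a
morphism $f\colon A\to B$ to a Grassmann object and some $y\in F^0(B)$. By
Lemma~\ref{lem:grass}, $y=\bar\varphi^0_B(b)$ for some $b$. Then
$x=\bar\varphi^0_A(f^*b)$.

\emph{Injectivity.} Let $a=\sum_ia_i\otimes\lambda_i\in\bar E^0(A)$ satisfy
$\bar\varphi^0_A(a)=0$. By $(*)$ one has $a=f^*b$ for a morphism
$f\colon A\to B$ to a Grassmann object and some $b\in\bar E^0(B)$. Choose a
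distinguished triangle
$A\xrightarrow{f}B\xrightarrow{g}C\to\Sigma^{1,0}A$. It gives a commutative
diagram
\[
\xymatrix@C=3.5em{
\bar E^0(C)\ar[r]^-{g^*}\ar@{->>}[d]_-{\bar\varphi^0_C}&
\bar E^0(B)\ar[r]^-{f^*}\ar[d]_-{\bar\varphi^0_B}^-{\cong}&
\bar E^0(A)\ar[d]^-{\bar\varphi^0_A}\\
F^0(C)\ar[r]^-{g^*}&F^0(B)\ar[r]^-{f^*}&F^0(A)}
\]
whose lower row is exact. The middle arrow is bijective by
Lemma~\ref{lem:grass}. The left arrow is surjective by the previous step,
because $C$ is small.

Since $f^*\bar\varphi^0_B(b)=0$, the class $\bar\varphi^0_B(b)$ lifts to
$F^0(C)$, and from there to an element $d\in\bar E^0(C)$. The elements $b$
and $g^*d$ have the same image in $F^0(B)$, so they are equal. As $gf=0$,
we get $a=f^*g^*d=0$.
\end{proof}

\subsection{Grassmann generation of cobordism and $K$-theory}

\begin{lemma}\label{lem:gen}
The spectra $\MGL$ and $\BGL$ are Grassmann generated.
\end{lemma}

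\begin{proof}
Apply (ii) twice, first to the spectrum and then to the colimit
(\ref{eq:MGL}) or (\ref{eq:BGL}). A morphism from a small object to $\MGL$
or to $\BGL$ then factors through some $\Sigma^{-2n,-n}\Sigma^\infty Y$,
where respectively
\[
Y=\Th\bigl(\mathcal T(n,n+m)\bigr)\qquad\text{or}\qquad
Y=\{-m,\dots,m\}\times\Gr(m,2m).
\]
In the first case this is a Grassmann object. In the second case the
projection $Y\to\Spec(k)$ splits the triangle
$\Sigma^\infty\Spec(k)_+\to\Sigma^\infty Y_+\to\Sigma^\infty Y$ defined by
the base point. So $\Sigma^\infty Y$ is a retract of $\Sigma^\infty Y_+$,
and the morphism factors through the Grassmann object
$\Sigma^{-2n,-n}\Sigma^\infty Y_+$.
\end{proof}

\subsection{The main result}

From here on $\varphi\colon\MGL\to\BGL$ is the morphism of
Example~\ref{ex:phi}.

\begin{theorem}\label{thm:periodic}
For every small object $A$ of $\SH(k)$, in particular for every pointed
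motivic space with small suspension spectrum, $\varphi$ induces an
isomorphism
\[
\bar\varphi_A\colon\MGL^*(A)\otimes_{\MGL^0(k)}\BGL^0(k)\to\BGL^*(A).
\]
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:general} with Lemma~\ref{lem:gen}.
\end{proof}

Compose $\varphi$ with the reduction modulo $\beta+1$ from (iv). The result
is a morphism of ring cohomology theories
\[
\psi\colon\MGL^*(X,U)\to K^{TT}_{-*}(X,U),
\]
which preserves the grading since $\beta$ has degree zero. On the point, in
degree zero, it is a ring homomorphism $\td\colon\MGL^0(k)\to\ZZ$. We use
$\td$ to make $\ZZ$ an $\MGL^0(k)$-algebra.

\begin{theorem}[Main Theorem; Panin--Pimenov--R\"ondigs]\label{thm:main}
Let $k$ be a field.
\begin{itemize}
\item The maps
\[
\bar\psi\colon\MGL^*(X,U)\otimes_{\MGL^0(k)}\ZZ\to
K^{TT}_{-*}(X,U)=K'_{-*}(X-U)
\]
given by $a\otimes n\mapsto n\psi(a)$ are a grade preserving isomorphism of
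ring cohomology theories on $\SmOp/k$. In particular their source is such a
theory.

\item Orient the source by $th^{\MGL}\otimes1$ and the target by the Chern
structure $L\mapsto[\OO]-[L^{-1}]$. Then $\bar\psi$ preserves orientations.
Moreover $\td([X]_{\MGL})=\chi(X,\OO_X)$ for every smooth projective
$k$-variety $X$.
\end{itemize}
\end{theorem}

\begin{proof}
By (i), Theorem~\ref{thm:periodic} applies to $A=\Sigma^\infty(X_+/U_+)$.
The isomorphism $\bar\varphi_A$ is $\ZZ[\beta,\beta^{-1}]$-linear, and by
(iv) its reduction modulo $\beta+1$ is $\bar\psi$. Hence $\bar\psi$ is
bijective. The pull-backs and boundary maps of $\MGL^*$ are
$\MGL^0(k)$-linear and its products are bilinear, so all of them descend to
the source of $\bar\psi$. The map $\bar\psi$ commutes with them because
$\psi$ does. The axioms of a ring cohomology theory hold for the target, and
therefore for the source. This proves the first part.

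Since $\varphi$ preserves Chern structures, putting $\beta=-1$ in
(\ref{eq:cK}) gives
\[
\bar\psi\bigl(c^{\MGL}(L)\otimes1\bigr)=\psi\bigl(c^{\MGL}(L)\bigr)
=[\OO]-[L^{-1}].
\]
The Chern structure belonging to $th^{\MGL}\otimes1$ is
$L\mapsto c^{\MGL}(L)\otimes1$. So $\bar\psi$ identifies the two Chern
structures, and by (v) the two orientations. By (vi) the same formula shows
that $\psi$ commutes with push-forwards. For a smooth projective
$f\colon X\to\Spec(k)$ we obtain
\[
\td([X]_{\MGL})=\psi(f_*1)=f_*[\OO_X]
=\sum_i(-1)^i\dim_kH^i(X,\OO_X).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:lazard}
The papers \cite{SO}, \cite{NSO} and \cite{AHI} treat more general bases,
and they show that the tensor product may be formed over the Lazard ring
$\mathbb L$ instead of $\MGL^0(k)$. This refinement is not part of the
theorem of \cite{PPR} and is not reproved here. Over $\mathbb L$ the case of
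the point, with which Lemma~\ref{lem:grass} starts, is no longer a
tautology.
\end{remark}

\begin{remark}
The abstract of \cite{PPR} adds that $\td$ is the only ring homomorphism
$\MGL^0(k)\to\ZZ$ with $[X]_{\MGL}\mapsto\chi(X,\OO_X)$. This statement is
separate from the Main Theorem, and is neither proved nor used there. It
follows from the isomorphism
$\mathbb L\otimes\mathbb Q\cong\MGL^0(k)\otimes\mathbb Q$
\cite[Prop.~8.2]{H}. Indeed, this $\mathbb Q$-algebra is generated by the
classes of projective spaces, and a homomorphism to $\ZZ$ is determined by
its rationalization.
\end{remark}

\begin{thebibliography}{PPR3}

\bibitem[AHI]{AHI} T.~Annala, M.~Hoyois, R.~Iwasa,
\emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic
K-theory}, J. Amer. Math. Soc. 38 (2025), 243--289.

\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles and the K\"unneth
formula}, Topology 1 (1962), 245--248.

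\bibitem[CF]{CF} P.~E.~Conner, E.~E.~Floyd, \emph{The relation of cobordism
to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem[CS]{CS} P.~E.~Conner, L.~Smith, \emph{On the complex bordism of
finite complexes}, Publ. Math. IH\'ES 37 (1969), 117--221.

\bibitem[D]{D} F.~D\'eglise, \emph{Orientation theory in arithmetic
geometry}, in: $K$-Theory (Mumbai, 2016), Hindustan Book Agency, 2018.

\bibitem[DI]{DI} D.~Dugger, D.~Isaksen, \emph{Motivic cell structures},
Algebr. Geom. Topol. 5 (2005), 615--652.

\bibitem[GS]{GS} D.~Gepner, V.~Snaith, \emph{On the motivic spectra
representing algebraic cobordism and algebraic $K$-theory}, Doc. Math. 14
(2009), 359--396; arXiv:0712.2817.

\bibitem[HS]{HS} M.~Hovey, N.~Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

\bibitem[H]{H} M.~Hoyois, \emph{From algebraic cobordism to motivic
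cohomology}, J. Reine Angew. Math. 702 (2015), 173--226.

\bibitem[J]{J} J.~F.~Jardine, \emph{Motivic symmetric spectra}, Doc. Math. 5
(2000), 445--553.

\bibitem[MV]{MV} F.~Morel, V.~Voevodsky, \emph{$\mathbf A^1$-homotopy theory
of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem[NS\O]{NSO} N.~Naumann, M.~Spitzweck, P.~A.~{\O}stv{\ae}r,
\emph{Chern classes, $K$-theory and Landweber exactness over nonregular base
schemes}, in: Motives and Algebraic Cycles, Fields Inst. Commun. 56, 2009;
numbering as in arXiv:0809.0267.

\bibitem[N]{N} A.~Neeman, \emph{The Grothendieck duality theorem via
Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9
(1996), 205--236.

\bibitem[P1]{P1} I.~Panin (after I.~Panin and A.~Smirnov), \emph{Oriented
cohomology theories of algebraic varieties}, $K$-Theory 30 (2003), 265--314.

\bibitem[P2]{P2} I.~Panin (after I.~Panin and A.~Smirnov),
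\emph{Riemann--Roch theorems for oriented cohomology}, in: Axiomatic,
Enriched and Motivic Homotopy Theory, Kluwer, 2004, 261--333; numbering as
quoted in \cite{PPR}.

\bibitem[P3]{P3} I.~Panin (after I.~Panin and A.~Smirnov), \emph{Oriented
cohomology theories of algebraic varieties II}, Homology Homotopy Appl. 11
(2009), 349--405.

\bibitem[PPR1]{PPR} I.~Panin, K.~Pimenov, O.~R\"ondigs, \emph{On the
relation of Voevodsky's algebraic cobordism to Quillen's $K$-theory},
Invent. Math. 175 (2009), 435--451. References are to the arXiv version of
September 2007.

\bibitem[PPR2]{BGL} I.~Panin, K.~Pimenov, O.~R\"ondigs, \emph{On Voevodsky's
algebraic $K$-theory spectrum}, in: Algebraic Topology, Abel Symp. 4,
Springer, 2009, 279--330; arXiv:0709.3905.

\bibitem[PPR3]{Uni} I.~Panin, K.~Pimenov, O.~R\"ondigs, \emph{A universality
theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy
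Appl. 10 (2008), 211--226.

\bibitem[S\O]{SO} M.~Spitzweck, P.~A.~{\O}stv{\ae}r, \emph{The Bott inverted
infinite projective space is homotopy algebraic $K$-theory}, Bull. London
Math. Soc. 41 (2009), 281--292.

\bibitem[TT]{TT} R.~W.~Thomason, T.~Trobaugh, \emph{Higher algebraic
$K$-theory of schemes and of derived categories}, in: The Grothendieck
Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Ve]{Vez} G.~Vezzosi, \emph{Brown--Peterson spectra in stable
$\mathbf A^1$-homotopy theory}, Rend. Sem. Mat. Univ. Padova 106 (2001),
47--64.

\bibitem[Vo]{V} V.~Voevodsky, \emph{$\mathbf A^1$-homotopy theory}, Doc.
Math., Extra Vol. ICM I (1998), 579--604.

\end{thebibliography}

\end{document}
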